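# Cylindrical Graphs and Their Boundary Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the metrics that arise as shortest-path distances in an undirected planar graph whose terminals lie on two faces, in prescribed cyclic orders. This extends the theorem of Hurkens, Lovász, Schrijver and Tardos for one face. For $k$ terminals, the criterion can be tested in $O(k^4)$ operations, and a realizing graph can be built in polynomial time. The proof unrolls the problem to an infinite strip and reduces it to a periodic system of difference constraints. As an application, we show that a seven-point condition suffices when the second face carries one terminal, and that no bounded-point condition exists when it carries two.

## 1. Introduction

A *cylindrical graph* is a finite, connected, undirected graph with nonnegative edge lengths, drawn without crossings on $(\mathbb R/\mathbb Z)\times[0,1]$. It meets the boundary only in its *terminals*: a set $A$ of $n\ge1$ vertices on the bottom circle and a set $B$ of $m\ge1$ vertices on the top circle. Since edges of length zero are allowed, these graphs model planar graphs with terminals on two faces.

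Suppose $A$ and $B$ are cyclically ordered. A metric $D$ on $A\sqcup B$ is *cylindrical* if it is the shortest-path metric on the terminals of a cylindrical graph, with both orders read in the direction of the increasing first coordinate. A metric on a single cyclically ordered set is *Kalmanson* if
$$D(w,y)+D(x,z)\ge\max\{D(w,x)+D(y,z),\ D(w,z)+D(x,y)\}\tag{1}$$
whenever $w,x,y,z$ occur in cyclic order.

Unrolling the cylinder turns $A$ and $B$ into two copies $\tilde A,\tilde B$ of $\mathbb Z$, which we call *lines*. The deck transformation $\tau$ adds $n$ on $\tilde A$ and adds $m$ on $\tilde B$. We extend $D$ periodically in each argument. Write $\Delta\varphi(x)=\varphi(x+1)-\varphi(x)$, and define $p,q$ on each line, up to additive constants, by
$$\Delta p(x)=\max_y\big(D(x,y)-D(x+1,y)\big),\qquad \Delta q(x)=\max_y\big(D(x+1,y)-D(x,y)\big),$$
where $y$ ranges over the other line. For $a\le b$ on the same line, put
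$$D^*(a,b)=\max_{a\le x\le y\le b}\big(p(x)-p(a)+D(x,y)+q(b)-q(y)\big).$$

A *winding* is a nondecreasing map $r:\tilde A\to\tilde B$ with $r(a+n)=r(a)+m$. It *selects* the pairs $(a,u)$ with $r(a)-m<u\le r(a)$. Our main result is the following.

**Theorem 1.1.** *The metric $D$ is cylindrical if and only if the following conditions hold.*

- **(C1)** *The restrictions of $D$ to $A$ and to $B$ are Kalmanson.*
- **(C2)** *We have $D(a,b)=\min\{D^*(a,b),D^*(b,\tau a)\}$ whenever $a<b<\tau a$ lie on the same line.*
- **(C3)** *There is a winding such that all selected pairs $(a,v),(b,u)$ with $a\le b$ and $u\le v$ satisfy*
$$D(a,v)+D(b,u)\ge\max\{D(a,u)+D(b,v),\ D^*(a,b)+D^*(u,v)\}.\tag{2}$$

**Theorem 1.2.** *Let $k=n+m$. These conditions can be tested with $O(k^4)$ arithmetic operations and comparisons. If they hold and $D$ is rational, a realizing graph with $O(k^4)$ vertices can be constructed in polynomial time.*

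Hurkens, Lovász, Schrijver and Tardos [HLST] showed that (1) characterizes the metrics realizable with all terminals on one face. With no restriction on the terminals, recognizing planar metrics is NP-hard. This was recently proved by Dhar et al. [D+], answering a question of Linial and Rabinovich. To our knowledge, neither a characterization nor a polynomial-time algorithm was known for two faces. As in the one-face characterization, we take the faces and cyclic orders of the terminals as given.

Section 2 reviews earlier work and collects standard tools. Section 3.1 proves necessity and gives the test. Section 3.2 reduces sufficiency to Proposition 3.1, which is illustrated in Section 3.3 and proved in Section 3.4. Section 4 treats bounded-point conditions and ends with an open problem.

## 2. Background

### 2.1. Planar Distance Realization

Chang and Ophelders [CO] gave a compact construction for the one-face theorem. Chen and Tan [CT] proved its directed analogue, and Le, Tierno and Yang [LTY] constructed directed realizations in polynomial time. Chen, Pylyavskyy and Tan [CPT] recognized outerplanar metrics using *repelling pairs*, which are pairs whose distances force their shortest paths to be disjoint. With $D$ in place of $D^*$, inequality (2) says that crossing selected pairs do not repel.

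Earlier results on two faces start from a given graph. Schrijver [S] showed that, in a bipartite planar graph, one packing of cuts realizes the distances within each of two faces. Distances between two faces are known to be entrywise minima of Monge matrices [MW, AGMW], and the first term in (2) reflects this fact.

For the converse there are two difficulties. The metric does not say how shortest paths wind around the cylinder, and it does not give the lengths of paths that wind differently. We must supply both consistently.

### 2.2. Unrolling the Cylinder

A cylindrical graph lifts to a periodic graph in the strip $\mathbb R\times[0,1]$. After adding very long edges along the bottom circle, we may assume that the lift is connected. Let $d$ be its distance function on $\tilde A\sqcup\tilde B$. The terminal metric is then
$$D(x,y)=\min_{j\in\mathbb Z}d(x,\tau^jy).\tag{3}$$
Paths with interleaved ends share a vertex. Hence $d$ satisfies (1) for the cyclic order on the boundary of the strip, including when consecutive points coincide.

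We record two observations about the definitions. First, fixing $y$ and summing over a period gives
$$p(\tau x)\ge p(x),\qquad q(\tau x)\ge q(x).\tag{4}$$
The function $D^*$ is $\tau$-invariant, and $D(a,b)\le D^*(a,b)\le D^*(a,\tau b)$.

Second, a winding gives every point $x$ of either line an interval $[\ell(x),r(x)]$ of selected partners on the other line. This interval contains one lift of each terminal there. The maps $\ell,r$ are nondecreasing, and
$$y\le r(x)\iff x\ge\ell(y),\qquad\quad \ell(\tau x)=r(x)+1.\tag{5}$$
Thus (C1)–(C3) are symmetric in $A$ and $B$. We often argue for one line only.

### 2.3. Weighted Arcs

The *gap* $x$ is the boundary segment between $x$ and $x+1$. An *arc* is an unordered pair of distinct gaps. Drawn in the strip, an arc separates $\tilde A\sqcup\tilde B$ into two classes. For a symmetric function $d$ with $d(x,x)=0$, define the *mass* of the arc $\{x,y\}$ to be
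$$\tfrac12\big(d(x,y)+d(x+1,y+1)-d(x,y+1)-d(x+1,y)\big)\tag{6}$$
if the gaps lie on the same line, and the negative of (6) otherwise. This is the usual formula for the weights of circular splits [BD, CF].

Let $\mu$ be a $\tau$-invariant nonnegative weighting of the arcs, supported on finitely many orbits. Let $d_\mu(x,y)$ be the total weight of the arcs separating $x$ from $y$. Checking one arc at a time shows that the masses of $d_\mu$ are the weights $\mu$.

**Lemma 2.1.** *Let $c\ge0$. The function equal to $d_\mu$ within each line and to $d_\mu+c$ between the lines is the lifted distance function of a cylindrical graph.*

*Proof.* Identify the strip with the hyperbolic upper half-plane, with $\tau(z)=2z$ and with the two lines on the positive and negative real axes. Draw the arcs of positive weight as geodesics, $\tau$-equivariantly and with distinct endpoints. Add one orbit of arcs of weight zero between the two lines. Also add the imaginary axis, with weight $c$.

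The complementary regions are convex and project to discs in the cylinder. Take the dual graph, give each edge the weight of the geodesic it crosses, and join each terminal to its region by an edge of length zero. The quotient by $\tau$ is a cylindrical graph.

A path between lifted terminals must cross every geodesic separating them. A generic geodesic segment between their regions crosses each of these once and crosses no others. ∎

### 2.4. Supermodular Functions

A function $K:\mathbb Z^2\to\mathbb R\cup\{-\infty\}$ is *supermodular* if
$$K(a,b)+K(a',b')\ge K(a,b')+K(a',b)\qquad(a\le a',\ b\le b').$$
The first two parts of the next lemma are classical; see [BKR].

**Lemma 2.2.**

1. *If $K$ is supermodular, sorting both sequences increasingly does not decrease $\sum_iK(a_i,b_i)$.*
2. *If $K,N$ are supermodular, so is $(a,b)\mapsto\max_c(K(a,c)+N(c,b))$, provided the maxima exist.*
3. *Assume (C1). On one line let $F(x,y)=D(x,y)+\varphi(x)-\psi(y)$, where $\psi(\tau y)\ge\psi(y)$. Put $F^*(a,b)=\max_{a\le x\le y\le b}F(x,y)$, with value $-\infty$ if $a>b$. Then $F^*$ is supermodular, and for $a\le b$ the maximum is attained with $y<\tau x$.*

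*Proof.* Part 1 follows by removing inversions. For part 2, let $c,c'$ be maximizers for $(a,b')$ and $(a',b)$. Apply the inequality for $N$ if $c\le c'$, and the inequality for $K$ otherwise.

In part 3, the last assertion follows from $F(x,\tau y)\le F(x,y)$. For supermodularity we may assume $a\le a'\le b\le b'$. Choose maximizing intervals $[x,y]\subseteq[a,b']$ and $[x',y']\subseteq[a',b]$ with $y<\tau x$. If $x\ge a'$ or $y\le b$, one of them lies in $[a,b]$ and the other in $[a',b']$, and we are done. Otherwise $x<x'\le y'<y<\tau x$. Then (C1), or the triangle inequality if $x'=y'$, gives
$$F(x,y)+F(x',y')\le F(x,y')+F(x',y)\le F^*(a,b)+F^*(a',b').\qquad∎$$

### 2.5. Periodic Difference Constraints

The following is a standard kind of statement about periodic graphs; compare [O].

**Lemma 2.3.** *Let $\tau$ generate a free, weight-preserving action of $\mathbb Z$ on a digraph with edge weights $w$. Suppose that the quotient is finite and strongly connected, and that no closed walk in the digraph has positive weight. Then there are a number $\Phi$ and a function $\varphi$ on the vertices such that $\varphi(\tau x)=\varphi(x)+\Phi$, and $\varphi(y)\ge\varphi(x)+w(e)$ for every edge $e:x\to y$.*

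*Proof.* A closed walk $Z$ in the quotient has a weight $w(Z)$ and a displacement $\delta(Z)\in\mathbb Z$. By the usual criterion for difference constraints, a given $\Phi$ works exactly when $w(Z)\le\Phi\,\delta(Z)$ for every simple cycle $Z$. By hypothesis, closed walks of displacement zero have nonpositive weight.

If no $\Phi$ works, there are therefore cycles $Z_1,Z_2$ with displacements $\delta_1>0>\delta_2$ and $|\delta_2|w(Z_1)+\delta_1w(Z_2)>0$. Choose a closed walk $Z_0$ meeting both. Traverse $Z_0,Z_1,Z_2$ respectively $\delta_1$, $\;t|\delta_2|-\delta(Z_0)$ and $t\delta_1$ times. For large $t$ the result has displacement zero and positive weight, a contradiction. ∎

## 3. Main Result

### 3.1. Necessity and Recognition

*Proof of necessity in Theorem 1.1.* Condition (C1) holds because interleaved paths on one face meet. Let $d$ be the lifted distance function of a realization.

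Take $x<y$ on one line and any terminal on the other face. Choose a lift $u$ of that terminal with $d(x+1,u)=D(x+1,u)$. Inequality (1) for $d$ gives
$$d(x,y)-d(x+1,y)\ge d(x,u)-d(x+1,u)\ge D(x,u)-D(x+1,u).$$
Hence $d(x,y)-d(x+1,y)\ge\Delta p(x)$. Similarly, $d(x,y)-d(x,y-1)\ge\Delta q(y-1)$. Summing these inequalities gives $d\ge D^*$ on each line. Together with (3) and $D(a,b)\le D^*(a,b)\le D^*(a,\tau b)$, this proves (C2).

For (C3), break ties between shortest paths by a small generic increase of the edge lengths. The chosen paths from any terminal then form a tree, and the lifts of this tree are disjoint. Call $(a,u)$ selected if a chosen path lifts to a path from $a$ to $u$.

Suppose $(a,u)$ and $(a,v)$ were selected with $v>u+m$. The paths for $(a,v)$ and $(a+n,u+m)$ would meet, although they lie in different lifts of one tree. So the $m$ partners of $a$ are consecutive. Let $r(a)$ be the largest. Likewise, the $n$ partners of each point of $\tilde B$ are consecutive.

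If $r(a+1)<r(a)=v$, then $v$ has partners $a$ and $a+1+jn$ for some $j\ge1$, which is impossible. Thus $r$ is a winding. Now (2) follows from (1) for $d$, because $d=D$ on selected pairs, $d\ge D$ everywhere, and $d\ge D^*$ on each line. ∎

*Proof of the first assertion of Theorem 1.2.* Computing $D^*$ on intervals shorter than a period and checking (C1) and (C2) take $O(k^4)$ operations. For (C3), let $z(a,v)$ be the statement $v\le r(a)$. These statements are $\tau$-invariant and satisfy
$$z(a,v)\Rightarrow z(a+1,v),\qquad z(a,v)\Rightarrow z(a,v-1).$$
Adding a multiple of $m$ to $r$ does not affect (C3). We may therefore assume $0\le r(a)<2m$ for $0\le a<n$. This fixes all but $O(nm)$ orbits of statements, and every assignment to the rest that obeys the implications defines a winding.

Let $a\le b$ and $u\le v$. The pairs $(a,v)$ and $(b,u)$ are both selected exactly when $v\le r(a)$ and $u\ge\ell(b)$. This forces $b<a+n$ and $v<u+m$. So (C3) amounts to the further implications
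$$z(a,v)\Rightarrow z(b,u+m),$$
one for each quadruple in this range that violates (2). Up to $\tau$, there are $O(n^2m^2)$ implications that are not automatic. They can be satisfied if and only if no statement fixed as false is reachable from one fixed as true. One graph search decides this. ∎

### 3.2. Reduction to a Pair of Potentials

For the rest of Section 3, assume (C1)–(C3) and fix a winding as in (C3). Call an interval $[a,b]$ on either line *tight* if $a\le b<\tau a$ and $D^*(a,b)=D(a,b)$. By (C2), any two terminals on one face lift to the ends of a tight interval.

**Proposition 3.1.** *There are functions $\bar p,\bar q$ on $\tilde A\sqcup\tilde B$ and a number $\Phi$ with the following properties, where $S(x,y)=\bar q(y)-\bar p(x)-D(x,y)$.*

- **(a)** *The functions $\bar p-p$ and $\bar q-q$ are nondecreasing on each line. Both $\bar p$ and $\bar q$ increase by $\Phi$ under $\tau$.*
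- **(b)** *$S(x,y)\le0$ for every selected pair, taken in either order.*
- **(c)** *$S(a,b)\ge0$ whenever $a\le b$ lie on the same line.*
- **(d)** *If $[a,b]$ is tight, then $S(a,b)\le S(x,y)$ for all $[x,y]\subseteq[a,b]$.*

One should think of $\bar q$ and $-\bar p$ as renormalized distances to the left and right ends of the strip.

*Proof of Theorems 1.1 and 1.2, assuming Proposition 3.1.* We construct a function $d$ satisfying (3) and show that Lemma 2.1 applies to it. Note that $S$ is $\tau$-invariant.

**Step 1: Definition of $d$.** For $a\le b$ on the same line, set
$$G(a,b)=\min_{[x,y]\subseteq[a,b]}S(x,y),\qquad d(a,b)=\bar q(b)-\bar p(a)-G(a,b).$$
Then $G\ge0$ by (c). We have $d\ge D$, with equality on tight intervals by (d). In particular $d(a,a)=0$.

For $x,y$ on different lines with $y\ge\ell(x)$, set
$$H(x,y)=\min\{-S(x',y'):\ (x',y')\text{ selected},\ x'\ge x,\ y'\le y\},$$
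$$d(x,y)=\bar q(y)-\bar p(x)+H(x,y).$$
The minimum is over a finite nonempty set, and $H\ge0$ by (b). By (a) and the definitions of $p$ and $q$, the function $-S(x,y)$ is nondecreasing in $x$ and nonincreasing in $y$. Therefore $d\ge D$, with equality on selected pairs.

By (5), every pair on different lines satisfies $y\ge\ell(x)$ or $x\ge\ell(y)$, and both hold only if the pair is selected. So we have defined a symmetric, $\tau$-invariant function $d$ satisfying (3).

**Step 2: The masses of $d$ are nonnegative.** For two gaps on one line, this is Lemma 2.2(3) applied to $F=-S$. For gaps $x,y$ on different lines, we must show
$$d(x,y+1)+d(x+1,y)\ge d(x,y)+d(x+1,y+1).\tag{7}$$

*Case I: $y+1\le r(x)$ and $x+1\le r(y)$.* All four pairs are selected, and (7) follows from (2).

*Case II: exactly one of these inequalities holds.* By symmetry, assume $y+1>r(x)$ and $y\ge\ell(x+1)$. Then $H$ is defined at all four pairs. Since $(x,y+1)$ is not selected,
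$$H(x,y+1)=\min\{H(x,y),H(x+1,y+1)\}.\tag{8}$$
Also $H(x+1,y)$ is at least the maximum of these two values. This gives (7).

*Case III: neither holds.* Then $r(x)\le y<\ell(x+1)\le r(x)+1$, so $(x,y)$ and $(x+1,y+1)$ are selected. Put $D_0=D(x,y)$ and $D_1=D(x+1,y+1)$. Equation (8) still holds, as does its counterpart with $x$ and $y$ exchanged. They say that
$$d(x,y+1)=\min\{D_0+\Delta\bar q(y),\ D_1+\Delta\bar p(x)\},$$
$$d(x+1,y)=\min\{D_0+\Delta\bar q(x),\ D_1+\Delta\bar p(y)\}.$$
By (a) and the definitions of $p$ and $q$,
$$\Delta\bar q(x)+\Delta\bar q(y)\ge D_1-D_0,\qquad \Delta\bar p(x)+\Delta\bar p(y)\ge D_0-D_1,\qquad \Delta\bar p+\Delta\bar q\ge0.$$
Thus each of the four possible sums is at least $D_0+D_1$.

**Step 3: The masses determine $d$ up to a nonnegative constant.** By periodicity, $G(a,b)$ is constant on each line for $b\ge\tau^2a$. Likewise $H(x,y)$ depends only on the line of $x$ once $y\ge\tau r(x)$. Hence the masses $\mu$ of $d$ are supported on finitely many orbits.

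Let $e=d-d_\mu$. All masses of $e$ vanish. So there are functions $\psi,\chi$ with $e(a,b)=\psi(b)-\psi(a)$ for $a\le b$ on one line, and $e(x,y)=\chi(x)+\chi(y)$ for $x,y$ on different lines.

Fix $x$ and take $y$ far to the right. Then $d(x,y)-d(x+1,y)=\Delta\bar p(x)$, whichever line contains $y$. The corresponding difference for $d_\mu$ is also independent of that line, because only the finitely many arcs ending in gap $x$ contribute. Thus $\Delta\psi(x)=-\Delta\chi(x)$. Taking $y$ far to the left gives $\Delta\psi(x)=\Delta\chi(x)$ in the same way. So $e$ vanishes within each line and equals a constant $c$ between the lines.

Now take $a\in\tilde A$, $u\in\tilde B$ far to the left, and $b\in\tilde A$, $v\in\tilde B$ far to the right. No arc of positive mass separates $\{a,b\}$ from $\{u,v\}$. Every other arc contributes zero to the middle expression below, so
$$2c=d(a,v)+d(u,b)-d(a,b)-d(u,v)=H(a,v)+H(u,b)+G(a,b)+G(u,v)\ge0.$$
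Lemma 2.1 and (3) now show that $D$ is cylindrical.

Finally, modulo $\tau$, conditions (a)–(d) form a linear program of polynomial size, since (c) need only be imposed for $b<\tau a$. Normalize the winding as in Section 3.1. Each arc of positive mass then spans $O(1)$ periods. There are therefore $O(k^2)$ orbits of arcs and $O(k^4)$ crossings, and Lemma 2.1 gives the graph in Theorem 1.2. ∎

### 3.3. An Example of Proposition 3.1

Let $n=m=2$, with distance $2$ within each face and distance $1$ between the faces. Write $i$ for points of $\tilde A$ and $i'$ for points of $\tilde B$, and take $r(i)=i'$.

Here $p$ and $q$ are constant, but $\bar p$ and $\bar q$ cannot be. Alternating (c) and (b) gives
$$\bar q(i+1)\ \ge\ \bar p(i)+2\ \ge\ \bar q(i')+1\ \ge\ \bar p((i-1)')+3\ \ge\ \bar q(i)+2.$$
On the other hand, (d) gives $\bar q(i+1)\le\bar q(i)+2$. The two bounds meet exactly. The solution $\bar p(i)=\bar q(i)=2i$, $\bar p(i')=\bar q(i')=2i+1$ describes a four-cycle running around the cylinder.

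In general, we must show that lower bounds obtained by passing between the lines never exceed the upper bounds coming from tight intervals.

### 3.4. The Proof of Proposition 3.1

For any two points put
$$E(x,y)=D(x,y)+p(x)-q(y).$$
If $x$ and $y$ lie on different lines, $E(x,y)$ is nondecreasing in $x$ and nonincreasing in $y$. Within a line, define $E^*$ as in Lemma 2.2(3), which applies by (4). Thus $E^*$ is supermodular, and $E^*(a,b)=D^*(a,b)+p(a)-q(b)$ for $a\le b$. In particular, $E^*=E$ on tight intervals.

**Lemma 3.2.** *The function $x\mapsto E(x,r(x))$ is constant on each line.*

*Proof.* We first show that
$$E(a,r(a))\ge E(a+1,r(a+1)).\tag{9}$$
Let $v=r(a)$. Choose a selected partner $w$ of $a+1$ attaining the maximum that defines $\Delta p(a)$, so that $E(a,w)=E(a+1,w)$. If $w>v$, monotonicity gives
$$E(a,v)\ge E(a,w)=E(a+1,w)\ge E(a+1,r(a+1)).$$
If $w\le v$, inequality (2) for $(a,v)$ and $(a+1,w)$ gives $E(a,v)\ge E(a+1,v)$, and (9) again follows by monotonicity.

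Next we show that
$$E(\ell(v),v)\ge E(\ell(v-1),v-1).\tag{10}$$
Let $a=\ell(v)$, and choose a selected partner $c$ of $v-1$ with $E(c,v)=E(c,v-1)$. If $c<a$, then $E(a,v)\ge E(c,v)=E(c,v-1)$. If $c\ge a$, then (2) for $(a,v)$ and $(c,v-1)$ gives $E(a,v)\ge E(a,v-1)$. In both cases, monotonicity gives (10).

Whenever $r(a-1)<r(a)$, we have $\ell(r(a))=a$. Such points $a$ are unbounded in both directions. Along them, $E(a,r(a))$ is nonincreasing by (9) and nondecreasing by (10), hence constant. By (9), it is then constant for all $a$. ∎

Adjust the additive constants in $p$ so that $E(x,r(x))=0$ on both lines. Then $E(x,y)\ge0$ for $y\le r(x)$, and $E(x,y)\le0$ for $y\ge r(x)$.

**Lemma 3.3.** *Let $[a,b]$ and $[u,v]$ be intervals on different lines.*

1. *If $v\le r(a)$ and $b\le r(u)$, then $E^*(a,b)+E^*(u,v)\le0$.*
2. *If $v>r(a)$, $b>r(u)$, $b<\tau a$ and $v<\tau u$, then $E(a,b)+E(u,v)\le0$.*

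*Proof.* For part 1, enlarge the intervals so that $v=r(a)$ and $b=r(u)$. Then (2) gives $E^*(a,b)+E^*(u,v)\le E(a,v)+E(u,b)=0$.

For part 2, we go around the other side of the cylinder. By (5), the lift $v'$ of $v$ selected with $\tau a$ satisfies $v'\le v$, and the lift $u'$ of $u$ selected with $b$ satisfies $u'\ge\tau u$. Since $b<\tau a$ and $v'<u'$, inequality (2) applies to $(b,u')$ and $(\tau a,v')$. Using $D^*\ge D$ and periodicity, we obtain
$$D(a,b)+D(u,v)\le D(a,v)+D(u,b).$$
Hence $E(a,b)+E(u,v)\le E(a,v)+E(u,b)\le0$. ∎

We now encode the upper bounds. For a point $y$ on either line, let
$$\beta(y)=\min\{E^*(x,y)-E^*(x,y-1):\ x<y,\ [x,y]\text{ lies in a tight interval}\},$$
with $\beta(y)=\infty$ if there is no such $x$. This function is nonnegative and $\tau$-invariant. For points on one line, put
$$N(c,b)=-\sum_{b<y\le c}\beta(y),\qquad K(a,b)=\max_c\big(E^*(a,c)+N(c,b)\big),$$
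where an empty sum is zero.

**Lemma 3.4.** *The maximum exists, and $K$ is supermodular and nonincreasing in its first argument. Moreover, for each $(a,b)$ one of the following holds:*

- **(I)** *$K(a,b)=E^*(a,b)$;*
- **(II)** *$K(a,b)\le E^*(a,c)$ for some $c\ge\max\{a,b+1\}$ such that $[a-1,c]$ lies in a tight interval.*

*Proof.* Let $t_c=E^*(a,c)+N(c,b)$. For $c\le b$ we have $t_c\le t_b=E^*(a,b)$.

Suppose $c>b$ and $t_c>t_{c-1}$. Then $a\le c$, and $\beta(c)$ is finite, attained at some $x<c$. If $a\le x$, supermodularity gives $E^*(a,c)-E^*(a,c-1)\le\beta(c)$, which contradicts $t_c>t_{c-1}$. So $x<a$, and $[a-1,c]$ lies in a tight interval. In particular $c<\tau a$, so the maximum exists. If it exceeds $t_b$, the least maximizer satisfies (II).

Each function $(c,b)\mapsto-\mathbf 1[y\le c]\,\mathbf 1[b<y]$ is supermodular, so $N$ is supermodular. By Lemma 2.2(2), so is $K$. Monotonicity is inherited from $E^*$. ∎

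**Lemma 3.5.** *For all $b,v$ on different lines, $K(\ell(v),b)+K(\ell(b),v)\le0$.*

*Proof.* Put $a=\ell(v)$ and $u=\ell(b)$. We may assume that both terms are finite.

*Case I: at least one term satisfies* (I). By symmetry, suppose $K(u,v)=E^*(u,v)=E(u_0,v_0)$, where $u\le u_0\le v_0\le v$ and $v_0<\tau u_0$. Put $a_0=\ell(v_0)\le a$. It suffices to show $K(a_0,b)+E(u_0,v_0)\le0$. By (5),
$$r(a_0-1)<v_0\le r(a_0),\qquad b\le r(u_0).$$
If $K(a_0,b)=E^*(a_0,b)$, then either this value is $-\infty$ or Lemma 3.3(1) applies.

Otherwise $K(a_0,b)\le E^*(a_0,c)\le E(x,y)$ for a tight interval $[x,y]\supseteq[a_0-1,c]$. If $c\le r(u_0)$, apply Lemma 3.3(1) to $[a_0,c]$ and $[u_0,v_0]$. If $c>r(u_0)$, then $y>r(u_0)$ and $v_0>r(a_0-1)\ge r(x)$. So Lemma 3.3(2) applies to $[x,y]$ and $[u_0,v_0]$.

*Case II: both terms satisfy* (II). There are tight intervals $[x,y]$ and $[x',y']$ with
$$x<a,\quad y>b,\quad K(a,b)\le E(x,y),\qquad x'<u,\quad y'>v,\quad K(u,v)\le E(x',y').$$
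By (5), $y'>v>r(x)$ and $y>b>r(x')$. Lemma 3.3(2) finishes the proof. ∎

*Proof of Proposition 3.1.* Form a digraph on $\tilde A\sqcup\tilde B$ with the following edges, for both lines:

- $y-1\to y$, of weight $0$;
- $y\to y-1$, of weight $-\beta(y)$, whenever $\beta(y)<\infty$;
- $r(a)\to b$, of weight $E(a,b)$, whenever $a\le b<\tau a$.

We claim that no closed walk has positive weight. This is clear for a walk within one line. Cut any other closed walk just before each change of line. We obtain pieces from $v_i$ to $b_i$ and from $b_i$ to $v_{i+1}$, where $b_i\in\tilde A$, $v_i\in\tilde B$, and the indices are cyclic.

The piece from $v_i$ to $b_i$ starts with an edge $r(a)\to c$, where $a\ge\ell(v_i)$, and then stays on one line. Its weight is at most
$$E(a,c)+N(c,b_i)\le K(a,b_i)\le K(\ell(v_i),b_i).$$
The other pieces are bounded in the same way. Let $b_{(i)}$ and $v_{(i)}$ denote the sorted sequences. Since $\ell$ is nondecreasing, Lemma 2.2(1) bounds the total weight by
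$$\sum_iK(\ell(v_i),b_i)+\sum_iK(\ell(b_i),v_{i+1})\le\sum_i\Big(K(\ell(v_{(i)}),b_{(i)})+K(\ell(b_{(i)}),v_{(i)})\Big).$$
This is nonpositive by Lemma 3.5, which proves the claim.

Add $q(y)-q(x)$ to the weight of each edge $x\to y$. Closed walks keep their weights. The new weights are $\tau$-invariant; in particular, the edge $r(a)\to b$ now has weight $D(a,b)-D(a,r(a))$, because $E(a,r(a))=0$. The quotient digraph is finite and strongly connected.

Lemma 2.3 therefore gives a function $\bar q$ with $\bar q\circ\tau=\bar q+\Phi$ such that $Q=\bar q-q$ satisfies
$$0\le Q(y)-Q(y-1)\le\beta(y),\qquad Q(b)\ge Q(r(a))+E^*(a,b)\quad(a\le b).\tag{11}$$
The edges give the second inequality with $E$ in place of $E^*$ and with $b<\tau a$. The stated form follows because $Q$ and $r$ are nondecreasing.

Define
$$P(a)=\inf_{c\ge a}\big(Q(c)-E^*(a,c)\big),\qquad \bar p=p+P.$$
By (11), $P(a)\ge Q(r(a))$. The function $P$ is nondecreasing, and $\bar p(a)=\inf_{c\ge a}(\bar q(c)-D^*(a,c))$ increases by $\Phi$ under $\tau$. This proves (a).

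We have $S(x,y)=Q(y)-P(x)-E(x,y)$. For a selected pair, $Q(y)\le Q(r(x))\le P(x)$ and $E(x,y)\ge0$, which proves (b). Property (c) follows from the definition of $P$.

For (d), let $[x,y]\subseteq[a,b]$ with $[a,b]$ tight. By (11) and the definition of $\beta$, the function $c\mapsto Q(c)-E^*(x,c)$ is nonincreasing on $[x,b]$. The same holds with $a$ in place of $x$, so the infimum defining $P(a)$ may be restricted to $c\ge b$. For such $c$, supermodularity gives
$$P(x)\le Q(c)-E^*(x,c)\le Q(c)-E^*(a,c)+E^*(a,b)-E^*(x,b).$$
Hence $P(x)+E^*(x,b)\le P(a)+E^*(a,b)$. It follows that
$$\begin{aligned}S(a,b)&=Q(b)-P(a)-E^*(a,b)\\&\le Q(b)-P(x)-E^*(x,b)\\&\le Q(y)-P(x)-E^*(x,y)\ \le\ S(x,y).\qquad∎\end{aligned}$$

## 4. Bounded-Point Conditions

Realizability on one face can be checked four terminals at a time. We now determine how many terminals the second face can carry before every test of this kind fails. A single extra terminal always lies on some face, so the case $m=1$ places no restriction on its position.

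**Corollary 4.1.** *Let $B=\{u\}$, and put $g(x,y)=D(x,u)+D(y,u)-D(x,y)$. Then $D$ is cylindrical if and only if both of the following hold:*

1. *$D$ is Kalmanson on $A$;*
2. *for all distinct $a,b\in A$, one of the two closed cyclic intervals with ends $a,b$ satisfies $g(a,b)\le g(x,y)$ for all $x,y$ in that interval.*

*In particular, it suffices to test sets of at most seven terminals.*

*Proof.* On $\tilde B$ we have $D^*=0$. On $\tilde A$,
$$D^*(a,b)=D(a,u)+D(b,u)-\min_{a\le x\le y\le b}g(x,y).$$
So (C1) and (C2) are the stated conditions. Since $g\ge0$, condition (C3) holds for every winding. A failure of the second condition involves only $u,a,b$ and one pair from each interval. ∎

The next result parallels the absence of a bounded-point condition for outerplanar metrics [CPT].

**Corollary 4.2.** *For every odd $n\ge3$, there is a metric with $|A|=n$ and $|B|=2$ that is not cylindrical but becomes cylindrical when any one terminal is deleted.*

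*Proof.* Write $n=2s+1$. Give $A$ the metric of the cycle with $n$ unit edges. Put every distance between $A$ and $B$ equal to $s$, and put the distance within $B$ equal to $s+1$. This is a metric.

For this metric and its restrictions, $p$ and $q$ are constant. Thus $D^*$ is the largest value of $D$ within an interval, and (C1) and (C2) hold. The first term in (2) gives an equality. The second is too large exactly when $u<v$ and $D^*(a,b)=s$.

Since $m=2$, selected pairs $(a,v),(b,u)$ with $a\le b$ and $u<v$ exist exactly when $r(a)=r(b)$. So (C3) requires every level set of $r$ to have at most $s$ elements. Two consecutive level sets together have $2s+1$ elements, so (C3) fails.

After deleting a terminal of $A$, split the rest into two runs of $s$ consecutive terminals. Taking the lifts of these runs as the level sets of $r$ verifies (C3). After deleting a terminal of $B$, condition (C3) is automatic, as in Corollary 4.1. ∎

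On a cylinder, the homotopy class of a path between the two faces is a single integer. With three faces this is no longer true, and our argument does not directly extend.

**Open Problem 4.3.** Fix $f\ge3$. Can one decide in polynomial time whether a metric is realized by a planar graph whose terminals lie on $f$ faces in prescribed cyclic orders?
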